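\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{model}[thm]{Model}
\numberwithin{equation}{section}

\newcommand{\ntr}{\mathop{\mathrm{tr}}}
\newcommand{\tr}{\mathop{\mathrm{Tr}}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[A short proof of matrix superconcentration]{A short proof of the
matrix superconcentration inequality for independent entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brailovskaya and van Handel bounded the norm of a (sub)gaussian random
matrix with independent entries and any variance pattern up to an error at
the Tracy-Widom scale. We give a short proof of their inequality that uses
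neither a comparison with Wishart matrices nor any information on Wishart
moments. The matrix acts as a block tridiagonal operator in the Hermite
basis, and a variational argument bounds its spectral projections in terms
of Chebyshev polynomials. The same argument applies to bounded,
symmetrically distributed entries of arbitrarily small variance. We also
include a short proof of the accompanying extremum principle.
\end{abstract}

\maketitle

\section{Introduction}

The norm of a large $n\times m$ matrix of independent standard Gaussian
variables, $n\le m$, is close to $\sqrt n+\sqrt m$ and fluctuates on the
Tracy-Widom scale $n^{-1/6}$ \cite{Joh01}. Suppose now that the entries
have arbitrary variances $b_{ij}^2$, not all zero, and put
\begin{equation}
\label{eq:sigma}
	\sigma_1^2:=\max_{j}\sum_{i} b_{ij}^2,\qquad
	\sigma_2^2:=\max_{i}\sum_{j} b_{ij}^2,\qquad
	\sigma_*:=\max_{i,j} b_{ij}.
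\end{equation}
Bandeira and van Handel \cite{BvH16} showed that the norm is then at most
$(1+\varepsilon)(\sigma_1+\sigma_2)+C_\varepsilon\sigma_*\sqrt{\log n}$
with high probability. This recovers the leading term for i.i.d.\ entries,
but not the size of the fluctuations. Brailovskaya and van Handel
\cite{BrvH} later found an inequality that recovers both.

Their proof has two parts. The first compares the moments of the matrix
with those of an i.i.d.\ matrix, by removing crossings of three different
types from the Wick formula. The second estimates high moments of real
Wishart matrices uniformly in the aspect ratio, through a delicate analysis
of the coupled recursions of \cite{HT03,CMSV16}. We show here that both
parts can be bypassed. Apart from linear algebra, we need only the
three-term recurrences of the Hermite and Chebyshev polynomials.

\subsection{Main results}

We work in the setting of \cite{BrvH}.

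\begin{model}
\label{mod:rect}
The $n\times m$ matrix $X$ has entries $X_{ij}=b_{ij}\xi_{ij}$ with
deterministic $b_{ij}\ge0$. The real variables $\xi_{ij}$ are independent,
have symmetric laws, and satisfy $\EE[\xi_{ij}^{2p}]\le\EE[g^{2p}]$ for
every $p\in\mathbb N$, where $g\sim N(0,1)$.
\end{model}

\subsubsection{Small deviations}

The following is the main theorem of \cite{BrvH}. It appears there as
Theorem 1.4, for $t\le\sigma_1^{1/3}\sigma_2\sigma_*^{-4/3}$; our proof
does not need this restriction.

\begin{thm}[Small deviations]
\label{thm:small}
There are universal constants $C,c>0$ such that every $X$ as in Model
\ref{mod:rect} with $\sigma_1\le\sigma_2$ satisfies, for all $t\ge0$,
$$
	\PP\big[\|X\|>\sigma_1+\sigma_2+\sigma_*^{4/3}\sigma_1^{-1/3}t\big]
	\le C\,\frac{n\sigma_*^2}{\sigma_1^2}\,e^{-ct^{3/2}}.
$$
\end{thm}

\subsubsection{Extremum principle and large deviations}

The other two main results of \cite{BrvH}, Theorems 1.7 and 1.6 there, play
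no role in our proof of Theorem \ref{thm:small}. They too can be proved
without analyzing crossings.

\begin{thm}[Extremum principle]
\label{thm:ext}
Let $X$ be as in Model \ref{mod:rect}, with $\sigma_*=1$,
$\sigma_1^2\le d_1\in\mathbb N$ and $\sigma_2^2\le d_2\in\mathbb N$. If $Y$
is a $d_1\times d_2$ matrix of i.i.d.\ $N(0,1)$ variables, then
$$
	\EE[\ntr(XX^*)^p]\le\EE[\ntr(YY^*)^p]\quad\text{for all }p\in\mathbb N.
$$
\end{thm}

\begin{thm}[Large deviations]
\label{thm:large}
Every $X$ as in Model \ref{mod:rect} satisfies, for all $t\ge0$,
$$
	\PP\big[\|X\|>\sigma_1+\sigma_2+\sigma_*(1+t)\big]\le 2n\,e^{-t^2/2}.
$$
\end{thm}

\subsubsection{Outline}

Section \ref{sec:small} contains the entire proof of Theorem
\ref{thm:small}. Theorems \ref{thm:ext} and \ref{thm:large} are proved in
section \ref{sec:ext}, and section \ref{sec:other} treats bounded entries
and real symmetric matrices. We do not reprove the Wishart moment estimates
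of \cite[\S5]{BrvH}, which are no longer needed.

\subsection{Discussion}

\subsubsection{Creation and annihilation operators}

Multiplication by a Gaussian matrix either raises or lowers the degree of a
Hermite polynomial by one. The idea of bounding these two parts by means of
commutation relations is due in this context to Bandeira, Kunisky,
Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}, who also discuss its
precursors. Lemma \ref{lem:raise} below is an instance of their method. It
says that when $\sigma_*=1$, the two parts have size
$\sqrt{\sigma_1^2+h}$ and $\sqrt{\sigma_2^2+h}$ in degree $h$.

The $2p$th moment of the matrix involves degrees up to $p$. Replacing $h$
by $p$ leads to a second-order term of size $\sqrt{\log n}$, as in
\cite{BvH16} and \cite[Theorem 1.5]{BKNPW}. The new step in this paper is
Lemma \ref{lem:proj}, which bounds a spectral projection directly, using
only those degrees that are too low to reach the spectral interval in
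question. It yields both the exponent $t^{3/2}$ and the prefactor
$n/\sigma_1^2$. The lemma is an operator analogue of the classical
Chebyshev-Markov-Stieltjes bound of a tail by a Christoffel function
\cite[\S3.41]{Sze}. See \cite{Sod07} for a different use of such bounds in
random matrix theory.

\subsubsection{Spanning trees}

We prove Theorem \ref{thm:ext} by summing along a spanning tree. This
device is well known \cite{EK11,BvH16,LVY18}, and Geng, Liu and Zou
\cite{GLZ} have applied it to the graphs that arise from the Wick formula
in order to dominate nonhomogeneous matrices by the GOE. Our only point is
that it gives the extremum principle exactly.

\subsubsection{Universality}

It is conjectured in \cite[\S1.2.3]{BrvH} that Theorem \ref{thm:small}
holds for centered bounded entries, with $\sigma_1,\sigma_2$ computed from
the variances and $\sigma_*$ replaced by the uniform bound on the entries.
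Theorem \ref{thm:bounded} confirms this for symmetrically distributed
entries. We do not address entries whose laws are not symmetric.

\subsection{Notation}

We write $\|M\|$ for the operator norm, $\tr$ for the trace, and $\ntr$ for
the trace divided by the dimension. For random vectors,
$\langle f,f'\rangle:=\EE[f\cdot f']$ and $\|f\|_2^2:=\langle f,f\rangle$;
the coordinates of $f$ are denoted by $f^i$. The symbols $\lesssim$ and
$\gtrsim$ hide universal constants. The Chebyshev polynomials of the second
kind are defined by $U_{-1}=0$, $U_0=1$ and
$U_{k-1}(y)+U_{k+1}(y)=2yU_k(y)$, so that
\begin{equation}
\label{eq:cheb}
	U_k(\cos\phi)=\frac{\sin((k+1)\phi)}{\sin\phi},\qquad
	U_k(\cosh\kappa)=\sum_{j=0}^k e^{(k-2j)\kappa}.
\end{equation}

\section{Small deviations}
\label{sec:small}

By scaling, we assume in this section that $\sigma_*=1$. Until section
\ref{sec:general} we also assume that $X_{ij}=b_{ij}g_{ij}$ with i.i.d.\
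$g_{ij}\sim N(0,1)$. Let $N(x)$ be the expected number of eigenvalues of
the $n\times n$ matrix $(XX^*)^{1/2}$ in $[x,\infty)$, and put
$$
	M(t):=N\big(\sigma_1+\sigma_2+\sigma_1^{-1/3}t\big).
$$
Our goal is the following estimate.

\begin{prop}
\label{prop:count}
If $\sigma_1\le\sigma_2$, then for all $t\ge1$
$$
	M(t)\lesssim\frac{n}{\sigma_1^2}\,e^{-t^{3/2}/21},\qquad\quad
	M(-t)\lesssim\frac{n}{\sigma_1^2}\,t^{3/2}.
$$
\end{prop}

For Gaussian entries, Theorem \ref{thm:small} follows from the first bound,
as $\PP[\|X\|\ge x]\le N(x)$. The second is used only to pass to other
entry distributions.

\subsection{Hermite expansion}

Let $\psi_k$ be the orthonormal Hermite polynomials, which satisfy
$z\psi_k(z)=\sqrt{k+1}\,\psi_{k+1}(z)+\sqrt k\,\psi_{k-1}(z)$. The products
$\prod_{i,j}\psi_{k_{ij}}(g_{ij})$ are orthonormal. Let $\HH_h$ be the span
of those with $\sum_{i,j}k_{ij}=h$. For a square-integrable random vector
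$f$, let $f_h$ be its coordinatewise orthogonal projection on $\HH_h$.

Define operators $a_{ij}$ and $D_{ij}$ on polynomials, acting only on the
factor with index $(i,j)$, by
$$
	a_{ij}\psi_k:=b_{ij}\sqrt k\,\psi_{k-1},\qquad D_{ij}\psi_k:=k\psi_k.
$$
Then multiplication by $X_{ij}$ equals $a_{ij}+a_{ij}^*$, operators
belonging to different entries commute, and $\sum_{i,j}D_{ij}=h$ on
$\HH_h$. Since $b_{ij}\le1$, we also have
\begin{equation}
\label{eq:entry}
	a_{ij}^*a_{ij}\le D_{ij},\qquad\quad
	a_{ij}a_{ij}^*\le b_{ij}^2+D_{ij}.
\end{equation}

\begin{lem}
\label{lem:raise}
If $f\in(\HH_h)^n$, then $X^*f=(X^*f)_{h+1}+(X^*f)_{h-1}$, where the last
term is absent for $h=0$, and
$$
	\|(X^*f)_{h+1}\|_2^2\le(\sigma_2^2+h)\|f\|_2^2,\qquad
	\|(X^*f)_{h-1}\|_2^2\le(\sigma_1^2+h-1)\|f\|_2^2.
$$
The same holds for $X$ and $f\in(\HH_h)^m$, with $\sigma_1$ and $\sigma_2$
exchanged.
\end{lem}

\begin{proof}
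The decomposition is clear, and the $j$th coordinate of $(X^*f)_{h+1}$ is
$\sum_i a_{ij}^*f^i$. For $i\ne k$, commutation gives
$$
	\langle a_{ij}^*f^i,a_{kj}^*f^k\rangle=
	\langle a_{kj}f^i,a_{ij}f^k\rangle\le
	\tfrac12\|a_{kj}f^i\|_2^2+\tfrac12\|a_{ij}f^k\|_2^2.
$$
Therefore, by \eqref{eq:entry},
\begin{align*}
	\Big\|\sum_i a_{ij}^*f^i\Big\|_2^2
	&\le\sum_i\|a_{ij}^*f^i\|_2^2+\sum_{i\ne k}\|a_{kj}f^i\|_2^2\\
	&\le\sum_i b_{ij}^2\|f^i\|_2^2+\sum_{i,k}\langle f^i,D_{kj}f^i\rangle.
\end{align*}
Summing over $j$ proves the first bound, and exchanging rows and columns
proves its analogue for $X$. The second bound follows because
$f\mapsto(X^*f)_{h-1}$ is the adjoint of the map $f'\mapsto(Xf')_h$ on
$(\HH_{h-1})^m$.
\end{proof}

\subsection{Spectral projections}

The next lemma is the heart of the proof. A unit vector whose spectrum lies
above $x$ must have mass that grows with the degree at least as fast as a
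Chebyshev polynomial. As its total mass is one, little is left for degree
zero.

\begin{lem}
\label{lem:proj}
Let $K\ge0$ be an integer, and let $\alpha,\beta>0$ and $y\in\mathbb R$
satisfy
$$
	\alpha^2\ge\sigma_1^2+2K,\qquad
	\beta^2\ge\sigma_2^2+2K,\qquad
	U_0(y),\ldots,U_K(y)>0.
$$
Then
$$
	N(x)\le\frac{n}{\sum_{k=0}^K U_k(y)^2}
	\qquad\text{for}\quad
	x:=\alpha+\beta+\frac{\alpha\beta}{\alpha+\beta}\,(y-1).
$$
\end{lem}

\begin{proof}
Write $U_k:=U_k(y)$. The case $K=0$ is trivial. For $K\ge1$ we have
$2y=U_1>0$, so $x>0$ and $x^2\ge\alpha^2+\beta^2+2\alpha\beta y$.

Let $\Pi$ be the spectral projection of the random matrix $XX^*$ on
$[x^2,\infty)$. It acts by multiplication as an orthogonal projection on
square-integrable random vectors in $\mathbb R^n$. On this space, define
$$
	Q_kf:=f_0+f_2+\cdots+f_{2k},\qquad
	\lambda_k:=\|\Pi Q_k\Pi\|=\|\Pi Q_k\|^2,
$$
with $Q_{-1}:=0$ and $\lambda_{-1}:=0$. Then
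$\lambda_0\le\lambda_1\le\cdots\le1$. Testing on the constant vectors $e_i$
gives $N(x)=\sum_i\|\Pi e_i\|_2^2\le n\lambda_0$, so we may assume
$\lambda_0>0$. We claim that
\begin{equation}
\label{eq:growth}
	\frac{\lambda_{k+1}-\lambda_k}{U_{k+1}^2}\ge
	\frac{\lambda_k-\lambda_{k-1}}{U_k^2}
	\qquad\text{for }0\le k<K.
\end{equation}
This implies $\lambda_k-\lambda_{k-1}\ge\lambda_0U_k^2$ for $k\le K$. Summing
over $k$ gives $1\ge\lambda_0\sum_{k=0}^KU_k^2$, which proves the lemma.

To prove \eqref{eq:growth}, fix $k<K$. The operator $\Pi Q_k\Pi$ is positive
and has finite rank, so there is a unit vector $f=\Pi f$ with
$\Pi Q_kf=\lambda_kf$. In particular, $|f|$ is bounded by a polynomial in
the $g_{ij}$, so all expectations below are finite. Put
$r_j:=\|f_{2j}\|_2$. We have $\|Q_jf\|_2^2\le\lambda_j$ for every $j$, with
equality for $j=k$. Hence
$$
	r_k^2\ge\lambda_k-\lambda_{k-1},\qquad\quad
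	r_{k+1}^2\le\lambda_{k+1}-\lambda_k,
$$
and it suffices to show that $r_{k+1}\ge r_kU_{k+1}/U_k$.

As $(XX^*-x^2)f$ lies in the range of $\Pi$, we have
$$
	\langle Q_kf,(XX^*-x^2)f\rangle=
	\lambda_k\langle f,(XX^*-x^2)f\rangle\ge0.
$$
Moreover, $XX^*Q_kf$ lies in the range of $Q_{k+1}$. Thus
\begin{align*}
	x^2\sum_{j\le k}r_j^2
	&\le\langle XX^*Q_kf,f\rangle=\langle X^*Q_kf,X^*Q_{k+1}f\rangle\\
	&\le\sum_{j<k}(\beta r_j+\alpha r_{j+1})^2+
	\beta r_k(\beta r_k+\alpha r_{k+1}),
\end{align*}
where we bounded the components of degree $2j+1$, $0\le j\le k$, of both
vectors by Lemma \ref{lem:raise}. Expanding the squares and using
$x^2\ge\alpha^2+\beta^2+2\alpha\beta y$ yields
$$
	2y\sum_{j\le k}r_j^2\le2\sum_{j<k}r_jr_{j+1}+r_kr_{k+1}.
$$
On the other hand, the Chebyshev recurrence gives
$$
	2\sum_{j<k}r_jr_{j+1}\le
	\sum_{j<k}\bigg(\frac{U_{j+1}}{U_j}\,r_j^2+
	\frac{U_j}{U_{j+1}}\,r_{j+1}^2\bigg)
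	=2y\sum_{j\le k}r_j^2-\frac{U_{k+1}}{U_k}\,r_k^2.
$$
The last two displays imply $r_k^2U_{k+1}/U_k\le r_kr_{k+1}$, as required.
\end{proof}

\subsection{The Gaussian case}

It remains to choose the parameters.

\begin{proof}[Proof of Proposition \ref{prop:count}]
For both bounds, we apply Lemma \ref{lem:proj} with
$$
	\alpha=\sigma_1+w,\qquad\beta=\sigma_2+w,\qquad K=\lfloor L\rfloor,
$$
where $w,L>0$ satisfy $2L\le w(2\sigma_1+w)$. As $\sigma_1\le\sigma_2$, the
assumptions on $\alpha,\beta$ then hold, and
$\frac{\sigma_1}{2}\le\frac{\alpha\beta}{\alpha+\beta}\le\alpha$.

For the first bound, choose
$$
	w=\tfrac13\sigma_1^{-1/3}t,\qquad L=\tfrac12\alpha w,\qquad
	y=\cosh\kappa,\qquad\kappa=\sqrt{w/\alpha}\le1.
$$
Then $y-1\le\kappa^2$, so
$x\le\sigma_1+\sigma_2+3w=\sigma_1+\sigma_2+\sigma_1^{-1/3}t$. Keeping only
the terms $j\le k/4$ in \eqref{eq:cheb} gives
$U_k(y)\ge\frac{k+1}{4}e^{k\kappa/2}$. Summing the squares over
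$K/2\le k\le K$, we obtain
$$
	M(t)\le N(x)\lesssim nL^{-3}e^{-L\kappa/2}.
$$
This suffices, since $L\ge\frac16\sigma_1^{2/3}$ and
$L\kappa\ge\frac12(t/3)^{3/2}\ge\frac{2}{21}t^{3/2}$.

For the second bound, choose
$$
	L=\tfrac16\sigma_1^{2/3}t^{-1/2},\qquad w=L/\sigma_1,\qquad
	y=\cos\phi,\qquad\phi=\tfrac{1}{2L}.
$$
We must show that $M(-t)\lesssim nL^{-3}$, which is trivial if $L<1$. If
$L\ge1$, then $(K+1)\phi\le1$. Thus $U_k(y)\ge\frac{k+1}{2}$ for $k\le K$
by \eqref{eq:cheb}, and $1-y\ge\phi^2/3$. It follows that
$$
	x-\sigma_1-\sigma_2\le\frac{2L}{\sigma_1}-\frac{\sigma_1}{24L^2}
	=\sigma_1^{-1/3}\big(\tfrac13t^{-1/2}-\tfrac32t\big)
	\le-\sigma_1^{-1/3}t,
$$
and therefore $M(-t)\le N(x)\lesssim nL^{-3}$.
\end{proof}

\subsection{The general case}
\label{sec:general}

Now let $X$ be as in Model \ref{mod:rect}, and let
$\tilde X_{ij}:=b_{ij}g_{ij}$. The functions $N$ and $M$ continue to refer
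to the Gaussian matrix $\tilde X$. As in \cite{BvH16,BrvH}, we use that
\begin{equation}
\label{eq:dom}
	\EE[\tr(XX^*)^p]\le\EE[\tr(\tilde X\tilde X^*)^p]
	\quad\text{for all }p\in\mathbb N.
\end{equation}
Indeed, $\tr(XX^*)^p$ is a polynomial in the $\xi_{ij}$ with nonnegative
coefficients. A monomial with an odd exponent has mean zero in both models,
and the mean of any other monomial is at most its Gaussian counterpart.

\begin{proof}[Proof of Theorem \ref{thm:small}]
Expanding $\cosh$ in a power series and using \eqref{eq:dom}, we obtain
for $\theta>0$
\begin{align*}
	\EE[e^{\theta\|X\|}]&\le2\,\EE[\tr\cosh(\theta(XX^*)^{1/2})]\\
	&\le2\,\EE[\tr e^{\theta(\tilde X\tilde X^*)^{1/2}}]
	=2\theta\int_{-\infty}^\infty e^{\theta x}N(x)\,dx.
\end{align*}
Put $Z:=\sigma_1^{1/3}(\|X\|-\sigma_1-\sigma_2)$ and
$\theta=\sigma_1^{1/3}\tau$ with $\tau\ge1$. We change variables and apply
Proposition \ref{prop:count}, using $M(r)\le M(-1)$ for $|r|\le1$. This
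gives
\begin{align*}
	\EE[e^{\tau Z}]&\le2\tau\int_{-\infty}^\infty e^{\tau r}M(r)\,dr\\
	&\lesssim\frac{n}{\sigma_1^2}\,\tau\bigg(e^\tau+
	\int_1^\infty e^{\tau r-r^{3/2}/21}\,dr\bigg)
	\lesssim\frac{n}{\sigma_1^2}\,e^{A\tau^3}
\end{align*}
for a universal constant $A>0$, because
$\tau r-r^{3/2}/42\lesssim\tau^3$ for all $r\ge0$. If $t\ge2A$, Markov's
inequality with $\tau=\sqrt{t/(2A)}$ yields
$$
	\PP[Z>t]\lesssim\frac{n}{\sigma_1^2}\,e^{-t^{3/2}/\sqrt{8A}}.
$$
If $t<2A$, the same bound holds trivially since $\sigma_1^2\le n$.
\end{proof}

\section{The extremum principle}
\label{sec:ext}

This section proves Theorems \ref{thm:ext} and \ref{thm:large}. From
section \ref{sec:small} it uses only the elementary inequality
\eqref{eq:dom}.

\subsection{Moments}

Each pairing in the Wick formula can be estimated in one step.

\begin{proof}[Proof of Theorem \ref{thm:ext}]
By \eqref{eq:dom}, we may assume $X$ is Gaussian. Take a cycle of length
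$2p$ whose vertices are alternately called rows and columns. A
\emph{labeling} assigns an index $i\le n$ to each row vertex and an index
$j\le m$ to each column vertex, and thereby a pair $(i,j)$ to each edge
$e$. Then $\tr(XX^*)^p$ is the sum of $\prod_eX_e$ over all labelings.

Given a pairing $\pi$ of the $2p$ edges, glue each pair together, row
endpoint to row endpoint and column endpoint to column endpoint. The result
is a connected bipartite multigraph $G_\pi$, with $v_1(\pi)$ row vertices
and $v_2(\pi)$ column vertices, say. As
$\EE[X_{ij}X_{kl}]=b_{ij}^2\delta_{ik}\delta_{jl}$, the Wick formula reads
\begin{equation}
\label{eq:wick}
	\EE[\tr(XX^*)^p]=\sum_\pi\ \sum_{\text{labelings of }G_\pi}\
	\prod_{e\in G_\pi}b_e^2.
\end{equation}
Choose a spanning tree of $G_\pi$ rooted at a row vertex, and bound
$b_e^2\le1$ for the edges outside it. Now sum over the labels one leaf at a
time. Each row vertex other than the root contributes a factor of at most
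$d_1$, each column vertex at most $d_2$, and the root contributes $n$. Thus
$$
	\EE[\ntr(XX^*)^p]\le\sum_\pi d_1^{v_1(\pi)-1}d_2^{v_2(\pi)}.
$$
By \eqref{eq:wick} applied to $Y$, the right-hand side equals
$\EE[\ntr(YY^*)^p]$.
\end{proof}

\subsection{Large deviations}

The following deduction is that of \cite{BrvH}, included for completeness.
It uses two standard facts about the matrix $Y$: Gordon's bound
$\EE\|Y\|\le\sqrt{d_1}+\sqrt{d_2}$, and the Gaussian concentration
inequality $\EE[e^{\theta(\|Y\|-\EE\|Y\|)}]\le e^{\theta^2/2}$ (see
\cite{DS01,Led01}).

\begin{proof}[Proof of Theorem \ref{thm:large}]
Normalize $\sigma_*=1$ and let $d_k=\lceil\sigma_k^2\rceil$ for $k=1,2$. As
$\sigma_k\ge1$, we have $\sqrt{d_k}\le\sigma_k+\frac12$. For $\theta\ge0$,
Theorem \ref{thm:ext} gives
$$
	\EE[e^{\theta\|X\|}]\le2n\,\EE[\ntr\cosh(\theta(YY^*)^{1/2})]
	\le2n\,\EE[e^{\theta\|Y\|}]
	\le2n\,e^{\theta(\sigma_1+\sigma_2+1)+\theta^2/2}.
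$$
Now apply Markov's inequality with $\theta=t$.
\end{proof}

\section{Other models}
\label{sec:other}

The proof of Proposition \ref{prop:count} depends on the law of $X$ only
through Lemma \ref{lem:raise}. We record two consequences.

\subsection{Bounded entries}

Here the variances may be much smaller than the square of the uniform bound
on the entries, as happens for a random graph with random signs on its
edges.

\begin{thm}
\label{thm:bounded}
Let the $n\times m$ matrix $X$ have independent, symmetrically distributed
real entries with $|X_{ij}|\le R$. Define $\sigma_1,\sigma_2$ by
\eqref{eq:sigma} with $b_{ij}^2:=\EE[X_{ij}^2]$, and suppose that
$0<\sigma_1\le\sigma_2$. Then the bound of Theorem \ref{thm:small} holds
with $R$ in place of $\sigma_*$.
\end{thm}

\begin{proof}
Normalize $R=1$. For each entry, replace $\psi_k$ by the orthonormal
polynomials of the law of $X_{ij}$; there are finitely many if this law has
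finite support. By symmetry, they satisfy
$z\psi_k=\sqrt{\omega_{k+1}}\,\psi_{k+1}+\sqrt{\omega_k}\,\psi_{k-1}$ in
$L^2$, where $\omega_0=0$, $\omega_1=b_{ij}^2$, and $\omega_{k+1}=0$ if
$\psi_k$ is the last polynomial. Since $|X_{ij}|\le1$, all $\omega_k\le1$.
Hence $\omega_k\le k$ and $\omega_{k+1}\le b_{ij}^2+k$, which is
\eqref{eq:entry} for $a_{ij}\psi_k:=\sqrt{\omega_k}\,\psi_{k-1}$.

Lemmas \ref{lem:raise} and \ref{lem:proj} and Proposition \ref{prop:count}
now hold for $X$ itself, with the same proofs (none of which used
$\sigma_1\ge1$). We conclude by $\PP[\|X\|\ge x]\le N(x)$ if $t\ge1$, and
by $\sigma_1^2\le n$ if $t<1$.
\end{proof}

\subsection{Symmetric matrices}

Let $X$ be a real symmetric $n\times n$ matrix with $X_{ij}=b_{ij}\xi_{ij}$
for $i>j$ and $X_{ii}=\sqrt2\,b_{ii}\xi_{ii}$. Here $b_{ij}=b_{ji}\ge0$,
and $(\xi_{ij})_{i\ge j}$ are as in Model \ref{mod:rect}. Put
$\sigma^2:=\max_i\sum_jb_{ij}^2$. We recover Theorems 3.3 and 3.4 of
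\cite{BrvH}.

\begin{thm}
There are universal constants $C,c>0$ such that, for all $t\ge0$,
$$
	\PP\big[\|X\|>2\sigma+\sigma_*^{4/3}\sigma^{-1/3}t\big]\le
	C\,\frac{n\sigma_*^2}{\sigma^2}\,e^{-ct^{3/2}}.
$$
Moreover, if $\sigma_*=1$ and $\sigma^2\le d\in\mathbb N$, then
$\EE[\ntr X^{2p}]\le\EE[\ntr Y^{2p}]$ for all $p\in\mathbb N$, where $Y$ is
the $d\times d$ matrix of this model with all $b_{ij}=1$ and
$\xi_{ij}\sim N(0,1)$.
\end{thm}

\begin{proof}
The inequality \eqref{eq:dom} holds as before. For the tail bound,
normalize $\sigma_*=\frac12$, so that every entry has variance at most
$\frac12$. In the Gaussian case, \eqref{eq:entry} then holds with
$\frac12D_{ij}$ in place of $D_{ij}$ and $\EE[X_{ij}^2]$ in place of
$b_{ij}^2$. The entries of any one column are independent, and
$\frac12\sum_{i,j}D_{ij}\le h$ on $\HH_h$ because each variable occurs at
most twice in $X$. The proof of Lemma \ref{lem:raise} therefore applies
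with $\sigma_1^2=\sigma_2^2=\sigma^2+\frac14\le n$, and so does the rest of
section \ref{sec:small}. As
$2\sigma_1\le2\sigma+\frac{1}{4\sigma}\le2\sigma+\sigma^{-1/3}$, we obtain
$$
	\PP\big[\|X\|>2\sigma+\sigma^{-1/3}(1+t)\big]\le
	C\,\frac{n}{\sigma^2}\,e^{-ct^{3/2}}.
$$
Since $\sigma^2\le n$, this is the stated bound after adjusting $C$ and $c$.

For the moment bound, we may take $X$ Gaussian, so that
$\EE[X_{ij}X_{kl}]=b_{ij}^2(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$.
Thus \eqref{eq:wick} holds without the distinction between rows and
columns, provided we also sum over the two ways of gluing each pair of
edges. Every resulting multigraph is connected. If it has $v$ vertices,
summing along a spanning tree shows that it contributes at most $d^{v-1}$
to $\EE[\ntr X^{2p}]$, which is exactly its contribution to
$\EE[\ntr Y^{2p}]$.
\end{proof}

\end{document}
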